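\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{ob}[thm]{Observation}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{quest}[thm]{Question}
\newtheorem{clm}{Claim}[thm]
\renewcommand{\theclm}{\thethm.\Alph{clm}}

\newcommand{\BS}{{\rm BS}}
\newcommand{\I}{{\rm I}}
\newcommand{\smallqed}{{\tiny ($\Box$)}}
\newcommand{\claimproof}{\noindent\emph{Proof of claim.} }

\begin{document}

\title{Identifying Finite Structures with Few Quantifier Alternations:\\ Two Problems of Pikhurko and Verbitsky}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A first-order sentence identifies a finite structure $M$ if it holds in $M$ and fails in every non-isomorphic structure of the same order. A Bernays--Sch\"onfinkel sentence is a prenex sentence with prefix $\exists^*\forall^*$. Let $\BS(n,k)$ be the least number of quantifiers that suffices to identify every relational structure of order $n$ and arity at most $k$ by such a sentence. Pikhurko and Verbitsky proved that $\frac{n}{2}\le \BS(n,k)<(1-\frac{1}{2k^2+2})n+k$ and asked for the gap to be narrowed. We close it asymptotically: for every fixed $k\ge 2$ we have $\BS(n,k)=\frac{k}{k+1}n+o(n)$. They also asked whether sentences without quantifier alternation can identify all such structures with any quantifier rank below $n$. We prove that rank $(1-\frac1k)n+o(n)$ suffices. Both upper bounds come from a method developed for locating-dominating sets in twin-free graphs.
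\end{abstract}

\section{Introduction}

A first-order sentence \emph{identifies} a structure $M$ of order $n$ if it is true in $M$ and false in every structure of order $n$, over the same vocabulary, that is not isomorphic to $M$. Naming all the elements gives an identifying sentence with $n$ existential quantifiers. How many of these quantifiers can be saved was studied by Pikhurko, Veith and Verbitsky~\cite{PVV} for graphs and hypergraphs, and by Pikhurko and Verbitsky~\cite{PV} for general structures; see also the survey~\cite{survey}.

We consider two simple kinds of sentences. A \emph{Bernays--Sch\"onfinkel sentence} has the form $\exists x_1\dots\exists x_p\forall y_1\dots\forall y_q\,\psi$ with $\psi$ quantifier-free, and $\BS(M)$ is the least value of $p+q$ over such sentences identifying $M$. A sentence in negation normal form is \emph{alternation-free} if no quantifier lies in the scope of a quantifier of the other kind, and $\I_0(M)$ is the least quantifier rank of an alternation-free sentence identifying $M$. We write $\BS(n,k)$ and $\I_0(n,k)$ for the maxima of these parameters over all relational structures of order $n$ and arity at most $k$.

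Very plain structures can have a large value of $\BS$. Let $G_{m,s}$ be the $k$-uniform hypergraph formed by $m$ disjoint edges and $s$ isolated vertices, so that its order is $n=km+s$. We claim that
\begin{equation}
\BS(G_{m,s})\ge n-\max\{s,m\}. \label{e:lower}
\end{equation}
Take an identifying sentence with $p$ existential and $q$ universal quantifiers, and let $X$ be the set of values of the existential variables in a satisfying assignment. If $X$ contains every edge, then $p\ge n-s$. Otherwise, obtain $G'$ by deleting all edges not contained in $X$. In each deleted edge, set aside one vertex outside $X$. At least $n-p-m$ vertices outside $X$ remain, and together with $X$ they span no deleted edge. Hence, if $q\le n-p-m$, every assignment of the universal variables in $G'$ can be imitated in $G_{m,s}$ with the same atomic formulas true. The sentence would then hold in $G'$, which has fewer edges than $G_{m,s}$. So $p+q>n-m$, and (\ref{e:lower}) follows. Taking $m=\lfloor n/(k+1)\rfloor$ gives $\BS(n,k)\ge k\lfloor n/(k+1)\rfloor$. We shall see that no structure is substantially harder to identify.

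\medskip
\noindent\textbf{Definitions and notation.} Throughout, $k\ge2$ is fixed and $n$ is large. Implied constants depend only on $k$. Vocabularies are finite and consist of relation symbols of arity at most $k$. The universes of $M$ and $M'$ are $V$ and $V'$, and $M[X]$ is the substructure induced by $X$. We abbreviate $Z\cup\{v\}$ to $Z+v$ and $Z\setminus\{v\}$ to $Z-v$.

The \emph{trace} of an element $u\notin X$ on a set $X$ is the set of atomic formulas, with one free variable and parameters in $X$, that $u$ satisfies. In a graph, it records the neighbors of $u$ in $X$. Grouping the elements of $V\setminus X$ by their traces gives the \emph{$X$-classes}.

Two elements are \emph{twins} if their transposition is an automorphism. This defines an equivalence relation, whose classes are the \emph{twin classes}. Every permutation that maps each twin class to itself is an automorphism. Twins outside $X$ have the same trace on $X$.

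Suppose that $M'$ contains $M[X]$ as an induced substructure. A set $Q\subseteq V\setminus X$ \emph{embeds in $M'$ over $X$} if the identity on $X$ extends to an isomorphism from $M[X\cup Q]$ onto an induced substructure of $M'$. Embeddings from $M'$ to $M$ are defined in the same way.

\medskip
\noindent\textbf{Open problems and known results.} The following bounds are the best that we know of in the literature.

\begin{thm}[Pikhurko, Verbitsky~\cite{PV}]\label{t:PV}
We have $\frac n2\le\BS(n,k)<\bigl(1-\frac1{2k^2+2}\bigr)n+k$. Moreover, every structure of order $n$ and arity at most $k$ is identified by a sentence with at most one quantifier alternation and quantifier rank less than $\bigl(1-\frac1{2k}\bigr)n+k^2-k+4$.
\end{thm}

For graphs, the coefficient in the upper bound on $\BS$ is lowered to $\frac34$ in~\cite{PV}. Every graph $G$ satisfies $\I_0(G)\le(n+5)/2$, which is tight up to an additive constant~\cite{PVV}. Smaller bounds for graphs have been obtained with counting quantifiers and unrestricted alternation~\cite{KN,SS}, but they do not apply to the sentences considered here.

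Section~8 of the arXiv version of~\cite{PV} lists three problems. The first asks for closer bounds on several parameters, among them $\BS(n,k)$. We state that part of it, together with the second problem.

\begin{prob}[\cite{PV}]\label{p:BS}
Narrow the gap between the lower and upper bounds on $\BS(n,k)$.
\end{prob}

\begin{prob}[\cite{PV}]\label{p:I0}
Prove a non-trivial upper bound on $\I_0(n,k)$. In particular, is $\I_0(n,k)\le n-1$?
\end{prob}

\noindent\textbf{Our results.} In Section~\ref{s:BS} we show that $\BS(n,k)=\frac{k}{k+1}n+o(n)$, which settles Problem~\ref{p:BS} asymptotically for every $k$. For graphs the answer is $\frac23n+o(n)$. In Section~\ref{s:I0} we answer Problem~\ref{p:I0} by proving that $\I_0(n,k)\le(1-\frac1k)n+o(n)$. This is asymptotically tight for $k=2$; for $k\ge3$ we do not determine the best coefficient.

Both results rest on a structural theorem, proved in Section~\ref{s:frame}. Its plan comes from the bound on locating-total dominating sets of Foucaud and Henning~\cite[Section~3]{FH}, which builds on~\cite{FHLS}. They begin with a dominating set rich in external private neighbors, an idea going back to Bollob\'as and Cockayne~\cite{BC}. Such a set $X$ has a number of $X$-classes proportional to $|X|$. They enlarge it as far as this proportion allows, complete it in two ways, and keep the cheaper outcome.

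Greedy splitting of classes already appears in~\cite{PVV,PV}. What the present setting gains from~\cite{FH} is the dominating start. Certifying the size of a class takes about as many universal quantifiers as the class has elements. So all classes, except those consisting of twins, should be made small first, at a cost of at most $k-1$ elements per class. Our main new step is a private-neighbor argument that achieves this in every arity.

\section{Preliminaries}

In the Ehrenfeucht game on $M$ and $M'$, in each round Spoiler selects an element of one structure and Duplicator answers in the other. Spoiler wins as soon as the selected pairs fail to form a partial isomorphism. The game is \emph{one-sided} if Spoiler chooses one structure at the outset and makes all his moves there.

\begin{thm}[see {\cite[Section~2]{PV}}]\label{t:game}
We have $\I_0(M)\le r$ if and only if, for every $M'\not\cong M$ of the same order, Spoiler can win the one-sided game on $M$ and $M'$ within $r$ rounds.
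\end{thm}

For Bernays--Sch\"onfinkel sentences we use the following criterion.

\begin{ob}\label{o:BS}
Let $X\subseteq V$ and $q\ge1$. Suppose that $M'\cong M$ whenever $M'$ has order $n$, contains $M[X]$, and every set of at most $q$ elements of $V'\setminus X$ embeds in $M$ over $X$. Then $\BS(M)\le|X|+q$.
\end{ob}

Indeed, list $X$ as a tuple $\bar c$. The sentence $\exists\bar x\forall\bar y\,\psi$ identifies $M$, where $\psi$ says that $(\bar x,\bar y)$ satisfies the same atomic formulas as $(\bar c,\bar a)$ for some $\bar a\in V^q$.

We say that a set $Z\subseteq V\setminus\{u,v\}$ \emph{separates} $u$ and $v$ if
\begin{itemize}
\item[(S1)] $|Z|\le k-1$, and $u$ and $v$ have different traces on $Z$; or
\item[(S2)] $|Z|\le k-2$, and $\theta(u,v)\not\Leftrightarrow\theta(v,u)$ for some atomic formula $\theta$ with parameters in $Z$.
\end{itemize}
Two distinct elements are separated by some set if and only if they are not twins: consider a tuple on which their transposition fails to preserve a relation. The next observation is taken from~\cite[Section~3]{PV}.

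\begin{ob}\label{o:three}
Let $u,v,w$ be distinct elements outside a set $Z$, and let $\theta$ be atomic with parameters in $Z$. If $\theta(u,v)\not\Leftrightarrow\theta(v,u)$, then some two of $u,v,w$ have different traces on the set formed by $Z$ and the third.
\end{ob}

For otherwise $\theta(u,v)\Leftrightarrow\theta(u,w)\Leftrightarrow\theta(v,w)\Leftrightarrow\theta(v,u)$.

We now define our substitute for a locating set. Given $X\subseteq V$, a \emph{piece} is a nonempty set $T\setminus X$, where $T$ is a twin class. Every $X$-class is a union of pieces. An $X$-class or a piece is \emph{large} if it has at least $\sqrt n$ elements, and \emph{small} otherwise. We call $X$ a \emph{frame} if
\begin{itemize}
\item[(F1)] every large $X$-class is a single piece; and
\item[(F2)] every small piece $P$ is contained in a union $R(P)$ of $X$-classes such that $|R(P)|<\sqrt n$, and every automorphism of $M[X\cup R(P)]$ fixing $X$ pointwise maps $P$ onto itself.
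\end{itemize}
Suppose that $M'$ contains $M[X]$ and that $J$ is a union of $X$-classes of $M$. We write $J'$ for the set of elements of $V'\setminus X$ whose trace on $X$ is that of some element of $J$.

\begin{lem}\label{l:glue}
Let $X$ be a frame of $M$. Let $M'$ have order $n$ and contain $M[X]$, with $|C'|=|C|$ for every $X$-class $C$ of $M$. Then $M'\cong M$, provided that one of the following holds.
\begin{itemize}
\item[{\rm(i)}] Every set of at most $k\sqrt n$ elements of $V'\setminus X$ embeds in $M$ over $X$.
\item[{\rm(ii)}] Every set of at most $k\sqrt n$ elements of $V\setminus X$ embeds in $M'$ over $X$, and for every large class $C$ the elements of $C'$ are pairwise twins in $M'$.
\end{itemize}
\end{lem}
\begin{proof}
Embeddings over $X$ preserve traces. So, under either hypothesis, each union $J$ of classes with $|J|\le k\sqrt n$ embeds in $M'$ over $X$, and every such embedding maps $J$ onto $J'$.

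For a small piece $P$, let $P^*$ be the image of $P$ under an embedding of $R(P)$. Two such embeddings differ by an automorphism of $M[X\cup R(P)]$ fixing $X$, so $P^*$ is well defined by (F2). Embedding $R(P_1)\cup R(P_2)$ shows that distinct small pieces have disjoint images. For a large piece $P$, put $P^*=P'$. The sets $P^*$ partition $V'\setminus X$. Let $f\colon V\to V'$ be a bijection that fixes $X$ and maps each piece $P$ onto $P^*$.

Let $\bar a$ be a tuple of length at most $k$ in $V$. Let $L$ be the set of its entries in large classes, and let $J$ be the union of the sets $R(P)$ over the small pieces $P$ that meet $\bar a$. Then $|J\cup L|\le k\sqrt n$.

Under (i), take an embedding $\varphi$ of $J'\cup f(L)$ in $M$ over $X$. It maps $P^*$ onto $P$ for every small piece $P$ meeting $\bar a$, and it preserves traces. Hence $\varphi(f(a))$ lies in the piece of $a$, for every entry $a\notin X$. After composing $\varphi$ with a permutation of twins of $M$, we have $\varphi(f(\bar a))=\bar a$.

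Under (ii), take an embedding $\varphi$ of $J\cup L$ in $M'$ over $X$. It maps every small piece $P$ meeting $\bar a$ onto $P^*$, and it maps $L\cap C$ into $C'$ for every large class $C$. Permute twins of $M$ inside these small pieces, and twins of $M'$ inside these sets $C'$, so that $\varphi(\bar a)=f(\bar a)$.

In both cases $\bar a$ and $f(\bar a)$ satisfy the same atomic formulas. Thus $f$ is an isomorphism.
\end{proof}

\section{A general upper bound on the size of a frame}\label{s:frame}

From now on, let
\[
b=\lfloor(\log n)^{1/4}\rfloor\qquad\text{and}\qquad B=b^3 .
\]
As $n$ is large, we have $b>2k$ and $Bk^{kB}<\sqrt n$. For a frame $X$, let $H(X)$ be the number of elements that lie in large $X$-classes.

\begin{thm}\label{t:frame}
Every structure of order $n$ and arity at most $k$ has a frame $X$ with
\[
|X|\le\Bigl(1-\frac1k\Bigr)\bigl(n-H(X)\bigr)+O(n/b).
\]
Further, $X$ contains at most $2B$ elements of every twin class, and exactly $2B$ elements of every twin class of size at least $\sqrt n$.
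\end{thm}
\begin{proof}
We first choose a set of negligible size after which no class can be split evenly. We then extend it to a set that dominates, in a suitable sense, and has many classes. Finally, we keep splitting classes at the rate of one new class for $k-1$ elements.

For $Y\subseteq V$, let $\Phi(Y)=|Y|+\sum_C\min\{|C|,b\}$, where $C$ runs over the $Y$-classes. Thus $\Phi(Y)$ is the sum of $\min\{|C|,b\}$ over a partition of $V$ in which the elements of $Y$ are singletons. This sum is at most $n$, and it does not decrease under refinement. Choose $X_0$ to maximize $\Phi(X_0)-\frac bk|X_0|$. Comparison with the empty set gives $|X_0|\le kn/b$. Call an $X_0$-class \emph{wide} if it has at least $B$ elements.

\begin{clm}\label{c:A}
The set $X_0$ contains fewer than $k$ elements of each twin class. If $C$ is wide and $S\subseteq V\setminus X_0$ has at most $k-1$ elements, then all but fewer than $b$ elements of $C$ lie in a single $(X_0\cup S)$-class.
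\end{clm}
\claimproof
Suppose that $X_0$ contains $k$ twins, one of which is $t$. An atomic formula with a free variable has at most $k-1$ parameters, so a parameter $t$ can be exchanged for an unused twin in $X_0$. Hence elements outside $X_0$ with the same trace on $X_0-t$ have the same trace on $X_0$. Deleting $t$ from $X_0$ therefore lowers $\Phi$ by at most $1<b/k$, contrary to the choice of $X_0$.

Suppose that the second assertion fails, and consider the sets into which $C$ breaks when $S$ is added to $X_0$. Either all of them have fewer than $b$ elements, or one has at least $b$ elements and the others together have at least $b$. Either way they contribute at least $2b$ to $\Phi(X_0\cup S)$, whereas $C$ contributed $b$ to $\Phi(X_0)$. So $\Phi$ rises by at least $b>\frac bk|S|$, again a contradiction.~\smallqed

\medskip
For $C$ and $S$ as in Claim~\ref{c:A}, we say that $S$ \emph{marks} the elements of $C\setminus S$ that lie outside this single class. Thus fewer than $b$ elements of $C$ belong to $S$ or are marked by $S$. All other elements of $C$ have one and the same trace on $X_0\cup S$, and no marked element of $C$ has that trace.

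\begin{clm}\label{c:B}
If two elements $u,v$ of a wide class $C$ are marked by no set, then they are twins.
\end{clm}
\claimproof
Suppose that $Z$ separates them, and let $S=Z\setminus X_0$. In case (S1), the set $S$ marks $u$ or $v$. In case (S2), choose $w\in C\setminus(S\cup\{u,v\})$ that is marked by neither $S+u$ nor $S+v$. Then any two of $u,v,w$ have the same trace on the set formed by $X_0\cup S$ and the third. This contradicts Observation~\ref{o:three}.~\smallqed

\medskip
Let $F$ consist of $2b^2$ elements from each wide class, so that $|F|\le2n/b$. Let $U$ be the set of the remaining elements of the wide classes. Consider a set $Z\subseteq V\setminus(X_0\cup F)$ with $|Z|\le k-1$. We say that $Z$ \emph{dominates} an element $v\in U\setminus Z$ if $v$ is marked by some set $S\subseteq Z\cup F$ with $|S|\le k-1$. Let $N[Z]$ consist of $Z$ and the elements that it dominates. Let $W$ be the set of elements of $U$ that are marked by some set, or equivalently, dominated by some set.

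The next claim plays the role of the symmetry of adjacency in a graph.

\begin{clm}\label{c:C}
Let $Z$ be an inclusion-wise minimal set dominating $v$, and let $z\in Z\cap U$. Then $Z-z+v$ dominates $z$. In particular, $Z\cap U\subseteq W$.
\end{clm}
\claimproof
Let $S\subseteq Z\cup F$ mark $v$. By minimality, $z\in S$; put $S^-=S-z$. Let $C_v$ and $C_z$ be the wide classes of $v$ and $z$, which may coincide. Choose a set $A$ of $b$ elements of $F\cap C_v$ that are outside $S$ and not marked by $S$.

Suppose that $Z-z+v$ does not dominate $z$. Then, for every $x\in A+v$, the set $S^-+x$ does not mark $z$. Since $(b+1)(b-1)<2b^2$, there is an element $z'\in F\cap C_z$ such that, for every $x\in A+v$, it lies outside $S^-+x$ and is not marked by $S^-+x$. Hence
\begin{equation}
\text{$z$ and $z'$ have the same trace on $X_0\cup(S^-+x)$, for every $x\in A+v$.}\label{e:same}
\end{equation}

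Let $x\in A$. As $S$ marks $v$ but not $x$, there is an atomic formula $\theta$ with parameters in $X_0\cup S^-$ such that $\theta(v,z)\not\Leftrightarrow\theta(x,z)$. By (\ref{e:same}), we get $\theta(v,z')\not\Leftrightarrow\theta(x,z')$. So the trace of $v$ on $X_0\cup(S^-+z')$ differs from that of every element of $A$. Since $|A|=b$, some element of $A$ is not marked by $S^-+z'$, and therefore $v$ is marked by it. But $S^-+z'\subseteq(Z-z)\cup F$. Thus $Z-z$ dominates $v$, contrary to minimality.~\smallqed

\medskip
We now dominate $W$ so that each dominating set keeps a private neighbor.

\begin{clm}\label{c:D}
There are sets $Z_1,\dots,Z_m\subseteq V\setminus(X_0\cup F)$, each of size at most $k-1$, and elements $y_1,\dots,y_m\in W\setminus\bigcup_jZ_j$ such that
\begin{itemize}
\item[{\rm(a)}] $W\subseteq\bigcup_iN[Z_i]$, and $Z_i\cap U\subseteq W$ for all $i$;
\item[{\rm(b)}] $Z_i$ dominates $y_i$, and $y_j\notin N[Z_i]$ whenever $i<j$.
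\end{itemize}
\end{clm}
\claimproof
For each $v\in W$, take a minimal set dominating $v$. This gives a family, indexed by $W$, that satisfies (a) by Claim~\ref{c:C}. We examine its members one at a time, preserving (a). Let $Z$ be the member indexed by $v$. Let $P$ be the set of elements of $W$ that lie in $N[Z]$ but in $N[Z']$ for no other current member $Z'$.
\begin{itemize}
\item If $P=\emptyset$, discard $Z$.
\item If $P\not\subseteq Z$, keep $Z$ and assign to it an element $y\in P\setminus Z$.
\item If $\emptyset\ne P\subseteq Z$, choose $y\in P$, replace $Z$ by $Z-y+v$, and assign $y$ to this set. The new set contains $P-y$, and it dominates $y$ by Claim~\ref{c:C}.
\end{itemize}
Number the surviving sets and their assigned elements in the order of examination. If $i<j$, then $Z_i$ had its final form when $y_j$ was chosen, so $y_j\notin N[Z_i]$. Moreover, if $Z$ is the original form of $Z_j$, then $Z_j\subseteq N[Z]$ and $y_i\notin N[Z]$. So $y_i\notin Z_j$. Finally, $y_i\notin Z_i$ by construction.~\smallqed

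\medskip
Let $X_1=X_0\cup F\cup Z_1\cup\dots\cup Z_m$. We call the $X_1$-classes \emph{cells}. A cell is \emph{heavy} if it has at least $B$ elements, and \emph{light} otherwise.

\begin{clm}\label{c:E}
There are at least $m$ light cells. Every heavy cell has the form $T\setminus X_1$ for a twin class $T$. If a twin class $T$ has more than $2B$ elements, then $|T\cap X_1|<k+2b^2$ and $T\setminus X_1$ is a heavy cell.
\end{clm}
\claimproof
Each element of $W\setminus X_1$ is marked by a subset of $X_1$. That subset marks its whole cell, so the cell has fewer than $b$ elements. In particular, $y_1,\dots,y_m$ lie in light cells, and these cells are distinct by Claim~\ref{c:D}(b). A heavy cell lies in a wide class and avoids $W$, so it consists of twins by Claim~\ref{c:B}. Since twins have the same trace, it has the stated form.

Let $|T|>2B$. By Claim~\ref{c:A}, we have $|T\cap X_0|<k$, so $T\setminus X_0$ lies in a wide class. A set $S$ marking one element of $T$ would mark all of $T\setminus(X_0\cup S)$, which has more than $b$ elements. Hence $T\cap W=\emptyset$, and $T$ avoids every $Z_i$ by Claim~\ref{c:D}(a). Thus $|T\cap X_1|<k+2b^2$, and so $|T\setminus X_1|\ge B$.~\smallqed

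\medskip
Form $X_2$ by adding to $X_1$ any $k$ elements from each heavy cell, and then further elements until each twin class of size at least $\sqrt n$ has exactly $2B$ elements in $X_2$. Claim~\ref{c:E} shows that this is possible, that no light cell is touched, and that $X_2$ has at most $2B$ elements in each twin class. We have added at most $kn/B+2B\sqrt n$ elements, and so
\begin{equation}
|X_2|\le(k-1)m+O(n/b).\label{e:X2}
\end{equation}

It remains to split the light cells. We maintain a set $X$, initially $X_2$, to which only elements of light cells are added. We also maintain a partition of the other elements of the light cells into \emph{parts}, initially the light cells themselves.

A part $P$ is \emph{$r$-stable} if it lies in a union $R$ of at most $r$ light cells such that every automorphism of $M[X\cup R]$ fixing $X$ pointwise maps $P$ onto itself. Such automorphisms preserve traces on $X_1$, and so map each cell in $R$ onto itself. This has two consequences. First, the initial parts are $1$-stable. Second, the property persists when $R$ is enlarged, and when $X$ is enlarged and $P$ is replaced by $P\setminus X$.

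A \emph{witness} is a triple $(u,v,Z)$ with the following properties. The elements $u$ and $v$ lie in a common part $P$. The set $Z$ lies in the union of $X$ and the parts. Finally, $Z$ separates $u$ and $v$, either by (S1), or by (S2) with $P\setminus Z=\{u,v\}$. The \emph{support} of the witness is the set of parts of size at least $2$ that meet $Z+u$. To \emph{apply} the witness, do the following.
\begin{itemize}
\item For each part $Q$ meeting $Z$, move $Q\cap Z$ into $X$, except that one element is left behind if $Q\subseteq Z$.
\item Split $P\setminus Z$ into two parts. In case (S1), one part consists of the elements with the same trace on $Z$ as $u$. In case (S2), the parts are $\{u\}$ and $\{v\}$.
\end{itemize}
No part disappears. So the number of parts grows by exactly $1$, while $|X|$ grows by at most $k-1$. Every part in the support is shrunk or split, and the other parts are unchanged.

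In one \emph{round}, we choose an inclusion-wise maximal family of witnesses with pairwise disjoint supports, and apply them all.

\begin{clm}\label{c:F}
After $i$ rounds, every part is $k^i$-stable. After $kB$ rounds, every part consists of twins.
\end{clm}
\claimproof
Suppose that all parts are $r$-stable and that the witness $(u,v,Z)$ is applied. Let $R$ be the union of the sets that certify stability for the at most $k$ parts meeting $Z+u$. Each element of $Z$ now belongs to $X$, or is all that remains of its part. Hence an automorphism of $M[X\cup R]$ that fixes $X$ pointwise also fixes $Z$ pointwise, and maps $P\setminus Z$ onto itself. In case (S1) it preserves traces on $Z$, and in case (S2) it cannot exchange $u$ and $v$. So the two new parts are $kr$-stable. The first assertion follows by induction.

Suppose that after $kB$ rounds some part contains elements $u$ and $v$ that are not twins. Fix a set $Z$ separating them. Each heavy cell has $k$ twins in $X_2$. By permuting twins, we may therefore assume that $Z$ lies in the union of $X_2$ and the light cells.

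At the start of each round, $u$ and $v$ lie in a common part $P$. We show that there is a witness whose support consists of parts meeting $Z+u$. Either $(u,v,Z)$ is itself a witness, or (S2) holds and $P\setminus Z$ has a third element $w$. In the latter case, Observation~\ref{o:three} gives a witness of type (S1) formed from $Z$ and $u,v,w$, as required.

By maximality, some part meeting $Z+u$ is thus shrunk or split in every round. Give each element of $Z+u$ the size of its part as a weight, and weight $0$ if it is in $X$. The total weight is initially less than $kB$ and decreases in each of $kB$ rounds. This is impossible.~\smallqed

\medskip
Let $X$ be the set obtained after $kB$ rounds. We check that it is a frame. What remains of a heavy cell is both an $X$-class and a piece. Every large $X$-class arises in this way, so (F1) holds. If such a piece $P$ is small, take $R(P)=P$.

Every other piece lies in a light cell. By Claim~\ref{c:F}, each part consists of twins. It is a whole piece, since by stability it is preserved by every transposition of twins outside $X$. If $R$ certifies that the part $P$ is $k^{kB}$-stable, then $R(P)=R\setminus X$ is a union of $X$-classes and has at most $Bk^{kB}<\sqrt n$ elements. So (F2) holds. The assertions on twin classes hold for $X_2$. They remain true for $X$, because a twin class that meets a light cell has at most $2B$ elements.

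Let $c$ be the final number of parts. There were at least $m$ parts initially, so at most $c-m$ witnesses were applied. By (\ref{e:X2}),
\[
|X|\le(k-1)c+O(n/b).
\]
The parts are nonempty and avoid the large classes, so $c\le n-|X|-H(X)$. Therefore $k|X|\le(k-1)(n-H(X))+O(n/b)$, and Theorem~\ref{t:frame} is proved.
\end{proof}

\section{Bernays--Sch\"onfinkel sentences}\label{s:BS}

We now bound $\BS(M)$ in terms of the order and the largest twin class. By (\ref{e:lower}), the bound is tight up to its error term over the whole range of $s$.

\begin{thm}\label{t:BS}
Let $M$ be a structure of order $n$ and arity at most $k$ whose largest twin class has $s$ elements. Then
\[
\BS(M)\le n-\max\Bigl\{s,\frac{n-s}{k}\Bigr\}+O\Bigl(\frac{n}{(\log n)^{1/4}}\Bigr).
\]
\end{thm}
\begin{proof}
We construct two identifying sentences and keep the one with fewer quantifiers.

First, let $T$ be a largest twin class, and let $X=V\setminus T$. Suppose that $M'$ has order $n$ and contains $M[X]$, and that every set of at most $k$ elements of $V'\setminus X$ embeds in $M$ over $X$. Since every permutation of $T$ is an automorphism, any injection of such a set into $T$ is an embedding over $X$. So any bijection $V'\to V$ fixing $X$ is an isomorphism. By Observation~\ref{o:BS},
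\[
\BS(M)\le n-s+k .
\]

Second, let $X$ be the frame given by Theorem~\ref{t:frame}. Let $t$ be the greatest size of a large $X$-class, with $t=0$ if there is none. Then $t\le H(X)$, and $t\le s$ by (F1). Put $q=t+\lceil k\sqrt n\,\rceil$, which exceeds the size of every $X$-class.

Suppose that $M'$ has order $n$ and contains $M[X]$, and that every set of at most $q$ elements of $V'\setminus X$ embeds in $M$ over $X$. Then every trace on $X$ occurring in $M'$ occurs in $M$. Also $|C'|\le|C|$ for every class $C$, since $|C|+1$ elements of $C'$ could not be embedded. As the orders are equal, $|C'|=|C|$ for every $C$. Lemma~\ref{l:glue}(i) gives $M'\cong M$. By Observation~\ref{o:BS},
\[
\BS(M)\le|X|+q\le\Bigl(1-\frac1k\Bigr)(n-t)+t+O(n/b)\le n-\frac{n-s}{k}+O(n/b).\qedhere
\]
\end{proof}

Since $\max\{s,(n-s)/k\}\ge n/(k+1)$ for all $s$, Theorem~\ref{t:BS} and the example of the introduction yield our answer to Problem~\ref{p:BS}.

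\begin{cor}\label{c:BS}
For every fixed $k\ge2$,
\[
k\Bigl\lfloor\frac{n}{k+1}\Bigr\rfloor\le\BS(n,k)\le\frac{k}{k+1}\,n+O\Bigl(\frac{n}{(\log n)^{1/4}}\Bigr).
\]
The same bounds hold for the maximum over $k$-uniform hypergraphs. In particular, the maximum of $\BS(G)$ over graphs of order $n$ is $\frac23n+o(n)$.
\end{cor}

\section{Sentences without alternation}\label{s:I0}

In the one-sided game, Spoiler cannot point to a pair of non-twins in the other structure. He makes up for this by playing in the structure with the smaller twin classes.

\begin{thm}\label{t:I0}
For every fixed $k\ge2$,
\[
\I_0(n,k)\le\Bigl(1-\frac1k\Bigr)n+O\Bigl(\frac{n}{(\log n)^{1/4}}\Bigr).
\]
\end{thm}
\begin{proof}
By Theorem~\ref{t:game}, it suffices to give Spoiler a one-sided strategy of this length on non-isomorphic structures $M$ and $M'$ of order $n$. For each of them, list the sizes of the twin classes in non-increasing order, followed by zeros. By symmetry, we may assume that the list of $M$ is lexicographically at most that of $M'$.

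Spoiler plays in $M$. He first selects the frame $X$ given by Theorem~\ref{t:frame}; write $H=H(X)$. Unless he has already won, Duplicator's answers induce a copy of $M[X]$, which we identify with $M[X]$. If some set of at most $k\sqrt n$ elements of $V\setminus X$ does not embed in $M'$ over $X$, then Spoiler selects it and wins within the stated bound. So we may assume that all such sets embed.

This assumption has two consequences. First, $|C'|\ge|C|$ for every small class $C$. Second, two elements of $X$ that are not twins in $M$ are not twins in $M'$, because the image of a separating set separates them in $M'$. Hence
\begin{equation}
|T'\setminus X|\ge|T'|-2B\quad\text{for every twin class $T'$ of $M'$.}\label{e:twin}
\end{equation}
Recall also that each large class $C$ of $M$ lies in a twin class of size exactly $|C|+2B$.

\begin{clm}\label{c:deficit}
If $|C'|<|C|$ for some class $C$, then Spoiler wins within the stated bound.
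\end{clm}
\claimproof
Spoiler wins by selecting $|C'|+1$ elements of $C$, so we need to bound $|C'|$. The class $C$ is large. By the choice of $M$, the largest twin class $T'$ of $M'$ has at least $|C|+2B$ elements. Let $E$ be the set of all elements of $V'\setminus X$ that have the common trace of the elements of $T'\setminus X$. By (\ref{e:twin}), we have $|E|\ge|C|>|C'|$. In particular, $E$ and $C'$ are disjoint.

The small classes of $M$ contain $n-|X|-H$ elements in all. For each small class $D$, with at most one exception, $D'$ is disjoint from $C'\cup E$; and $|D'|\ge|D|$. Counting $V'\setminus X$, we obtain $|C'|+|E|\le H+\sqrt n$, and so $|C'|\le(H+\sqrt n)/2$. Since $k\ge2$, the total number of rounds is at most
\[
|X|+|C'|+1\le\Bigl(1-\frac1k\Bigr)(n-H)+\frac H2+O(n/b)\le\Bigl(1-\frac1k\Bigr)n+O(n/b).\quad\text{\smallqed}
\]

By Claim~\ref{c:deficit}, we may assume that $|C'|\ge|C|$ for every class $C$. As the orders are equal, equality holds for every $C$, and the sets $C'$ partition $V'\setminus X$.

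\begin{clm}\label{c:twins}
For every large class $C$, the elements of $C'$ are pairwise twins in $M'$.
\end{clm}
\claimproof
Call a large class \emph{bad} if it violates the claim. Suppose that there is one. Let $C$ be a largest bad class, and put $\sigma=|C|+2B$.

Let $T'$ be a twin class of $M'$ with $|T'|\ge\sigma$. Then $T'\setminus X\subseteq D'$ for some class $D$, and (\ref{e:twin}) gives
\[
|D|\ge|T'\setminus X|\ge|T'|-2B\ge|C|.
\]
So $D$ is large. If $D$ were bad, equality would hold throughout, and $D'=T'\setminus X$ would consist of twins, a contradiction. Hence $D$ is not bad, and $D'=T'\setminus X$.

Send $T'$ to the twin class of $M$ that contains $D$, which has size $|D|+2B\ge|T'|$. This map is injective. It misses the twin class containing $C$, which has size $\sigma$. Let $\ell$ be the number of twin classes of $M'$ of size at least $\sigma$. Then each of the first $\ell$ terms in the list of $M'$ is at most the corresponding term for $M$. Term $\ell+1$ is less than $\sigma$ for $M'$, and at least $\sigma$ for $M$. So the list of $M'$ is lexicographically smaller than that of $M$, contrary to our choice.~\smallqed

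\medskip
Lemma~\ref{l:glue}(ii) now gives $M'\cong M$. This contradiction proves Theorem~\ref{t:I0}.
\end{proof}

Together with the lower bound $n/2$ from~\cite{PV}, Theorem~\ref{t:I0} determines $\I_0(n,2)$ asymptotically. It thereby extends the asymptotic value for undirected graphs in~\cite{PVV} to digraphs and to all binary structures.

\begin{cor}
We have $\I_0(n,2)=\frac n2+o(n)$.
\end{cor}

\section{Conclusion}

We have shown that $\frac{k}{k+1}n+o(n)$ quantifiers are needed, and suffice, to identify every structure of order $n$ and arity at most $k$ by a Bernays--Sch\"onfinkel sentence. We have also shown that, for every fixed arity, a linear amount of quantifier rank can be saved without any alternation. Our error term comes from keeping the light cells of less than logarithmic size, and we have no reason to think it is the true one.

\begin{quest}
Is $\BS(n,k)=\frac{k}{k+1}n+O(1)$ for every fixed $k$?
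\end{quest}

For $k\ge3$, our results leave $\I_0(n,k)$ between $\frac n2$ and $(1-\frac1k)n+o(n)$. What is the correct coefficient?

\end{document}
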